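# Twisted Self-Duality without Dirac Vetos in Maxwell-Chern-Simons Theories

Claude

*Autonomous unpublished manuscript*

**Abstract**

We construct a covariant polynomial action for twisted self-duality in the Maxwell-Chern-Simons (MCS) theory in $3p+2$ dimensions, $p$ odd, coupled to any number of electric and magnetic branes. Electric branes may end on magnetic ones. No Dirac veto is imposed, and no product of Dirac-brane currents is discarded. The action reduces to actions of Pasti-Sorokin-Tonin (PST), Bunster-Henneaux and Dirac type. In five dimensions these extend the actions of Malcha, which require non-intersecting branes and the vetos. The construction admits nonlinear duality relations and applies to every abelian Chern-Simons polynomial in field strengths of even degree. This includes the quadratic term in three dimensions, whose duality-symmetric coupling to sources had been left open. The treatment is classical, and the branes have an arbitrary smooth transverse profile.

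## 1 Introduction

Electric-magnetic duality is easy to see in field equations and hard to keep in an action. A potential solves one of the two Maxwell equations identically, and a magnetic charge then needs a Dirac string [1]. The string has no dynamics of its own provided that it avoids the electric charges. This proviso is the Dirac veto.

A second potential restores the symmetry between the two equations, which become a twisted self-duality condition. Actions for this condition were given by Bunster and Henneaux [2] and, covariantly, by Pasti, Sorokin and Tonin [3]. The polynomial formulation of Mkrtchyan [4] allows for nonlinear duality relations [5] and, without sources, for Chern-Simons terms [6]. Sen's formulation [7] has been coupled to sources in theories without such terms [8].

A cubic Chern-Simons term changes the coupling to sources considerably. The magnetic brane carries a chiral field, and electric branes can end on it. Bandos, Berkovits and Sorokin coupled the PST action in eleven dimensions to the M2- and M5-brane [9]. Bekaert and Gomberoff gave a one-potential action in five dimensions, subject to four vetos [10]. Lechner, Marchetti and Tonin replaced Dirac branes by Chern kernels in a one-potential action, which also accounts for gravitational anomalies [11].

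The closest work to ours is that of Malcha [12], who found the PST and Bunster-Henneaux actions of the five-dimensional theory with sources. There the electric worldline may not end on the magnetic string, the vetos are assumed, and the square of the Dirac-brane current is set to zero. Two problems are left open in [12]: sources in the polynomial formulation, and sources in the presence of a quadratic Chern-Simons term.

In this paper we remove the three restrictions and solve both problems. The main result is the action (2.11), together with its extension to arbitrary Chern-Simons polynomials. It is related to the other formulations by

$$
\text{polynomial}\ \xrightarrow{\ \text{integrate out }R\ }\ \text{PST}\ \longrightarrow\ \begin{cases}\text{Dirac}&\text{(eliminate the dual potential)},\\ \text{Bunster-Henneaux}&(a=x^0).\end{cases}
$$

We also exhibit a brane configuration for which no choice of Dirac branes obeys the vetos.

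Several ingredients are borrowed. The auxiliary fields and the nonlinear terms are those of [4–6]. The symplectic view of duality relations comes from [13], and the potentials are introduced in the spirit of [14]. Without Chern-Simons terms it is known how to relax the veto [15]. Our new step is to treat all Dirac branes together as one particular solution of the nonlinear Bianchi identities, and to build the action on that solution.

Section 2 presents the cubic theory, its action and the three reductions. Section 3 proves the properties of the action for a general Chern-Simons term. Section 4 discusses what remains open.

## 2 Maxwell-Chern-Simons Theory

Let $M$ be an oriented spacetime of dimension $D=3p+2$, with $p$ odd and mostly plus metric. We omit wedge symbols and set $\omega\star\omega=|\omega|^2\,\mathrm{vol}$, so that $\star\star=-1$. Variations have compact support, and surface terms are dropped.

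To give every product a meaning we thicken the branes. The $i$-th magnetic brane is a tube foliated by timelike $2p$-dimensional leaves, the level sets of a submersion $y_i$ to $\mathbb R^{p+2}$. Its current is

$$
J_i=\rho_i(y_i)\,dy_i^1\cdots dy_i^{p+2},\qquad \int\omega J_i=\int d^{p+2}y\,\rho_i(y)\int_{y_i=y}\omega . \tag{2.1}
$$

Here $\rho_i\ge0$ is any smooth bump function, and its integral is the charge $g_i$. The second formula orients the leaves. Different tubes may overlap. Thin-brane formulas are obtained formally by putting $\rho_i=g_i\delta$.

We write $\omega\doteq0$ for $\omega J_i=0$, and we identify worldvolume forms that agree in this sense. The relation is preserved by $d$. The Hodge star of the leaves is denoted by $\ast$, and it squares to $+1$ on odd forms.

### The Fields on the Branes

The field strengths are a $(p+1)$-form $F$, its dual $(2p+1)$-form $G$, and a $p$-form $h_i$ on each magnetic brane. With $J_g=\sum_iJ_i$ and a coupling $\kappa>0$, they obey the Bianchi identities

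$$
dF=J_g,\qquad dh_i\doteq j_i-F,\qquad dG=\frac\kappa2F^2+\kappa\sum_ih_iJ_i+J_e \tag{2.2}
$$

and the duality relations

$$
G=\star F,\qquad h_i\doteq\ast h_i . \tag{2.3}
$$

The form $J_e$ is the electric current, and the $(p+1)$-form $j_i$ describes the ends of electric branes on the $i$-th magnetic brane. Applying $d$ to (2.2) gives

$$
dj_i\doteq J_g,\qquad dJ_e=-\kappa\sum_ij_iJ_i . \tag{2.4}
$$

We impose no other condition on the sources. The first equation is empty in five dimensions. In eleven dimensions it describes the creation of a membrane when two five-branes cross, an instance of the Hanany-Witten effect [16].

We collect the field strengths into $H=(F,h_i,G)$ and define

$$
\begin{gathered}
\Omega(H,H')=\int\Big[FG'-F'G+\kappa\sum_ih_ih_i'J_i\Big],\qquad \mathcal SH=(-\star G,\ \ast h_i,\ \star F),\\
(H,H')=\Omega(H,\mathcal SH')=\int\Big[F\star F'+G\star G'+\kappa\sum_ih_i\ast h_i'\,J_i\Big].
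\end{gathered} \tag{2.5}
$$

The pairing $\Omega$ is antisymmetric, $(\,,)$ is symmetric, and $\mathcal S^2=1$. With $H^\pm=\frac12(H\pm\mathcal SH)$, the relations (2.3) read $H^-=0$.

### 2.1 Dirac Branes

We call any fixed solution $H_0=(K,k_i,L)$ of (2.2) a set of *Dirac data*:

$$
dK=J_g,\qquad dk_i\doteq j_i-K,\qquad dL=J_e+\frac\kappa2K^2+\kappa\sum_ik_iJ_i . \tag{2.6}
$$

Such data exist whenever the field equations have a solution.

The equations (2.6) have a geometric meaning. The form $K$ describes the magnetic Dirac branes. The worldvolume Dirac brane $k_i$ ends on the boundaries of the electric branes, and also wherever $K$ pierces the $i$-th brane. The electric Dirac brane $L$ ends on the electric branes, on the $k_i$, and on the intersections of the magnetic Dirac branes. Thus these intersections, which the vetos would forbid, become boundaries of further Dirac branes.

We introduce potentials $\phi=(A,b_i,B)$ of degrees $p$, $p-1$ and $2p$ by

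$$
\begin{gathered}
F=K+dA,\qquad h_i=k_i+db_i-A,\\
G=L+dB+\frac\kappa2A\,dA+\kappa AK+\kappa\sum_ib_iJ_i .
\end{gathered} \tag{2.7}
$$

These solve (2.2) identically, because $d(AK)=dA\,K-AJ_g$.

In [12] the dual field strength contains the product $hK$, which needs an extension of $h$ from the worldsheet to the Dirac brane. The restriction $j=0$ arose from differentiating this extension. In (2.7) worldvolume fields enter $G$ only multiplied by $J_i$, so the restriction does not appear.

We give two examples. In both, $\theta$ denotes a smooth step from 0 to 1, and $\omega,\sigma$ are bump forms of degree $p+1$ with unit integral.

*An endpoint.* Take coordinates that include $y^1\in\mathbb R$ and $y',u\in\mathbb R^{p+1}$. With $\theta(y^1)$, $\omega(y')$ and $\sigma(u)$, put

$$
K=g\theta\omega,\quad J_g=g\,d\theta\,\omega,\quad j=dk=q\sigma,\quad J_e=-\kappa jK,\quad L=-\kappa kK . \tag{2.8}
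$$

Then (2.4) and (2.6) hold. For $p=1$ this is a worldline of charge $\kappa gq$, up to orientation, that ends on a string. Oblique coordinates make the worldline timelike.

*Unavoidable violation of the vetos.* Let $M=\mathbb R^{1,1}\times\mathbb R^4\times\mathbb R^5$. Let $\sigma$ live on $\mathbb R^4$ and $\omega$ on the angular $S^4$ of $\mathbb R^5$. Let $\theta_1,\theta_2$ be disjoint radial steps at $0<r_1<r_2$. Put $k_i=0$, $L=0$ and

$$
\begin{gathered}
J_1=g\,d\theta_1\,\omega,\qquad J_2=g\,d\theta_2\,\sigma,\qquad K=g\theta_1\omega+g(\theta_2-1)\sigma,\\
j_1=-g\sigma,\qquad j_2=g\omega,\qquad J_e=\kappa g^2\theta_1(1-\theta_2)\,\omega\sigma .
\end{gathered} \tag{2.9}
$$

Again (2.4) and (2.6) hold. A spherical five-brane surrounds a flat one, and a membrane joins them. By Stokes' theorem, every solution of $dK=J_g$ has $\int_{S^4}K=g$ on the second brane. Hence $KJ_g\neq0$, and $K^2\neq0$ because $d(K^2)=2KJ_g$. Two of the vetos therefore fail for every choice of Dirac branes.

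### 2.2 The Polynomial Action

Following [4, 6], we introduce a scalar $a$ with timelike gradient $v=da$, and auxiliary forms $R=(R_F,R_{h_i},R_G)$ of the same degrees as $\phi$. We set

$$
X=vR,\qquad \hat H=H+X . \tag{2.10}
$$

The action is

$$
\boxed{\;S=-\frac14(\hat H,\hat H)-\frac12\Omega(H,X)-\Gamma+N[\hat H^+]\;} \tag{2.11}
$$

with

$$
\Gamma=\frac12\int\Big[KG-FL+\kappa\sum_ik_ih_iJ_i\Big]+\frac\kappa{12}\int A\,dA\,dA . \tag{2.12}
$$

The optional term $N$ is a sum of bulk and worldvolume integrals of arbitrary covariant functions, without derivatives, of the respective components of $\hat H^+$. Its gradient $N'$ is defined by $\delta N=\Omega(N',\delta\hat H)$ and $\mathcal SN'=-N'$. For $N=0$ the action is polynomial in $\phi$, $R$ and $a$.

The action (2.11) is our first main result. It has the following properties, which are proved in section 3.

**(i) Field equations.** The Euler-Lagrange equations of $\phi$, $R$ and $a$ are equivalent to the Bianchi identities (2.2) for $\hat H$ together with

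$$
\hat H^-=N'(\hat H^+). \tag{2.13}
$$

For $N=0$ these are the relations (2.3).

**(ii) Auxiliary fields.** The field $a$ is pure gauge, and on shell $R$ can locally be gauged to zero. Every solution of (2.2) and (2.13) arises locally from a solution of the Euler-Lagrange equations.

**(iii) Dirac branes.** Locally, any other set of Dirac data has the form $H_0'=H(\psi)$ for some potentials $\psi=(A_0,b_{0i},B_0)$. Whenever it has this form, the two actions are related by

$$
S[\phi]=S'[\phi']-\Gamma[\psi],\qquad \phi=\Big(A_0+A',\ b_{0i}+b_i',\ B_0+B'+\frac\kappa2A_0A'\Big). \tag{2.14}
$$

The last term contains no dynamical variable, and $\hat H$ is unchanged. The Dirac branes may be moved through the sources and through each other.

**(iv) Motion of the branes.** Add a covariant kinetic term $I_p$ for the branes, and let $T^{\mu\nu}$ be the stress tensor of $I_p$ and of the worldvolume fields. The equation of motion of the branes is

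$$
\int\xi_\nu\nabla_\mu T^{\mu\nu}\,\mathrm{vol}=\int\Big[\iota_\xi\hat F\Big(J_e+\kappa\sum_i\hat h_iJ_i\Big)+\iota_\xi\hat G\,J_g\Big] \tag{2.15}
$$

for all compactly supported vector fields $\xi$. This Lorentz force law contains no Dirac data, and it is trivial away from the physical branes.

### 2.3 PST

In this subsection $N=0$. Let $\Pi=v\,\iota_v/v^2$ be the orthogonal projector onto multiples of $v$. On the branes it is built from the induced metric. This is possible because a timelike covector restricts to a timelike covector on a timelike leaf.

With $\mathcal H=H-\mathcal SH$, the action is

$$
S=-\tfrac14(H,H)-\tfrac12(X,\mathcal H)-\tfrac14(X,X)-\Gamma .
$$

The equation of $R$ gives $X=-\Pi\mathcal H$. Substituting it, we find

$$
S_{\rm PST}=-\frac14(H,H)+\frac14(\Pi\mathcal H,\Pi\mathcal H)-\Gamma . \tag{2.16}
$$

For $p=1$ this is a PST action in which electric worldlines may end on the strings.

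To compare with [12], take one string and impose $j=k=0$ and $K^2=KJ_g=0$. Put $\kappa=-2\alpha$, $f=h$ and $A^{(2)}=B+\kappa bK$. Then

$$
G=dA^{(2)}+L-\alpha A\,dA+2\alpha fK .
$$

Using $\int db\,dA\,K=\int fAJ_g$, we obtain

$$
-\Gamma=\int\Big[\frac\alpha6A\,dA\,dA-\frac\alpha2f\,dA\,K+\frac12AJ_e+\frac12\big(A^{(2)}+\alpha fA\big)J_g\Big]. \tag{2.17}
$$

These are the dual field strength and the couplings of [12]. In particular we confirm the sign of $f\,dA\,K$ found there.

The bulk kinetic terms agree as well. Our worldsheet kinetic term is $\frac{\alpha g}2\big[f^2+(n\cdot(f-\ast f))^2\big]$, where $n$ is the unit vector along $v$ on the worldsheet. It differs from the expression printed in [12] by the factor $g$ and by the relative sign. That sign is fixed by the cancellation of $(\partial_0b)^2$.

### PST to Dirac

The bulk components of $\mathcal H$ are $\mathcal H_F=F+\star G$ and $\mathcal H_G=-\star\mathcal H_F$. Since $\Pi\star=\star(1-\Pi)$, we have

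$$
|\Pi\mathcal H_G|^2=|\Pi\mathcal H_F|^2-|\mathcal H_F|^2,\qquad |\mathcal H_F|^2\,\mathrm{vol}=F\star F-G\star G-2FG .
$$

The bulk kinetic terms of (2.16) therefore equal

$$
\int\Big[-\tfrac12F\star F+\tfrac12FG+\tfrac12|\Pi\mathcal H_F|^2\,\mathrm{vol}\Big].
$$

We insert (2.7) into $\frac12\int FG-\Gamma$, integrate by parts and use (2.6). Up to a field-independent term, the result is

$$
S_{\rm PST}=S_{\rm D}+\frac12\int|\Pi\mathcal H_F|^2\,\mathrm{vol},
$$

where

$$
\begin{aligned}
S_{\rm D}={}&\int\Big[-\frac12F\star F+\frac\kappa6A\,dA\,dA+\frac\kappa2A\,dA\,K+\frac\kappa2AK^2+AJ_e\Big]\\
&-\frac\kappa2\sum_i\int\big[h_iA+b_i(j_i-K)\big]J_i+S_h .
\end{aligned} \tag{2.18}
$$

Here $S_h$ is the worldvolume part of the first two terms of (2.16).

The potential $B$ occurs only in $|\Pi\mathcal H_F|^2$. Its equation is $d(\Pi\mathcal H_F)=0$, so $\Pi\mathcal H_F$ can locally be gauged to zero, as in section 3.2. The square then drops out of the remaining equations and leaves $S_{\rm D}$.

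Up to conventions, (2.18) is the chiral version of the action of [10] plus the two terms $\frac\kappa2\int\big(AK^2+\sum_ib_iKJ_i\big)$. These terms vanish when the vetos hold.

### PST to Bunster-Henneaux

In flat space we set $a=x^0$ and write $H_\parallel=\Pi H$ and $H_\perp=H-H_\parallel$. Then $\Pi\mathcal H=H_\parallel-\mathcal SH_\perp$. Using $(\mathcal SH,\mathcal SH)=-(H,H)$, the action (2.16) becomes

$$
S_{\rm BH}=-\frac12\Omega(H_\parallel,H_\perp)-\Gamma-\frac12(H_\perp,H_\perp). \tag{2.19}
$$

The first two terms are at most linear in time derivatives. The last is minus the time integral of the non-negative field energy, and it contains no time derivatives. The time components of the potentials drop out by the symmetry $\epsilon=vU$ of section 3.2. This is the Bunster-Henneaux action for arbitrary sources obeying (2.4).

## 3 General Chern-Simons Terms

We now prove (i)–(iv) for a larger class of theories. Let $D$ be any odd dimension. The ingredients are the following.

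- There are field strengths $F^I$ of even degrees $n_I$, with $2\le n_I<D$. They have duals $G_I$ of degrees $D-n_I$ and closed magnetic currents $J^I$ of degrees $n_I+1$.
- There are thick branes $J_i$ with even-dimensional timelike leaves. Each carries odd forms $h_i^\alpha$, paired in complementary degrees by a constant, symmetric, invertible matrix $\eta_i$. Contraction with $\eta_i$ is written as a dot.
- There are formal polynomials $P(F)$ and $W_i^\alpha(F)$ of total degrees $D+1$ and $\deg h_i^\alpha+1$. Their coefficients are given even forms.

Write $\partial_I=\partial/\partial F^I$ and $d_J=d+J^I\partial_I$, where $d$ acts on the coefficients. We require, coefficient by coefficient,

$$
d_JW_i\doteq0,\qquad \partial_I\Big(d_JP-\frac12\sum_iW_i\cdot W_i\,J_i\Big)=0 . \tag{3.1}
$$

With $\Theta=P+\sum_ih_i\cdot W_i\,J_i$, the Bianchi identities are $\mathcal B(H)=0$, where

$$
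\mathcal B_F^I=dF^I-J^I,\qquad \mathcal B_{h_i}\doteq dh_i+W_i,\qquad \mathcal B_{G,I}=dG_I-\partial_I\Theta . \tag{3.2}
$$

In (2.5) we sum over $I$, replace $\kappa h_ih_i'$ by $h_i\cdot h_i'$, and set $\mathcal Sh_i=\mathrm{sgn}(\eta_i)\ast h_i$.

The theory of section 2 is the case

$$
P=\frac\kappa6F^3+FJ_e,\qquad W_i=F-j_i,\qquad \eta_i=\kappa ,
$$

for which (3.1) is (2.4).

Any polynomial $f$ satisfies $d(f(F))=d_Jf+\mathcal B_F^K\partial_Kf$. Together with (3.1), this gives for arbitrary $H$

$$
\begin{gathered}
d\mathcal B_F^I=0,\qquad d\mathcal B_{h_i}\doteq\mathcal B_F^I\,\partial_IW_i,\\
d\mathcal B_{G,I}=-\mathcal B_F^K\,\partial_K\partial_I\Theta-\sum_i\mathcal B_{h_i}\cdot\partial_IW_i\,J_i .
\end{gathered} \tag{3.3}
$$

By the Poincaré lemma, the three equations $\mathcal B=0$ can then be solved locally one after the other. So Dirac data always exist locally.

The derivation of (3.3) does not use the dimension of $M$. The identities therefore also hold on $M\times\mathbb R^k$, with the sources pulled back from $M$.

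### 3.1 Potentials

Let $\epsilon=(\epsilon_F,\epsilon_{h_i},\epsilon_G)$ have degrees one lower than $H$. Thus $\epsilon_F$ is odd and the other components are even. We define

$$
\mathcal D_H\epsilon=\Big(d\epsilon_F^I,\ \ d\epsilon_{h_i}-\epsilon_F^I\partial_IW_i,\ \ d\epsilon_{G,I}+\epsilon_F^K\partial_K\partial_I\Theta+\sum_i\epsilon_{h_i}\cdot\partial_IW_i\,J_i\Big). \tag{3.4}
$$

For a family $H_t$, the $dt$-component of $\mathcal B(H_t+dt\,\epsilon)$ on $M\times\mathbb R$ is $\dot H_t-\mathcal D_{H_t}\epsilon$.

The linearization of $\mathcal B$ at $H$ is

$$
\mathcal B_H'Y=\Big(dY_F^I,\ \ dY_{h_i}+Y_F^I\partial_IW_i,\ \ dY_{G,I}-Y_F^K\partial_K\partial_I\Theta-\sum_iY_{h_i}\cdot\partial_IW_i\,J_i\Big). \tag{3.5}
$$

We integrate by parts using

$$
\int d\epsilon_FY_G=\int\epsilon_FdY_G,\qquad \int Y_Fd\epsilon_G=-\int\epsilon_GdY_F,\qquad \int d\epsilon_h\cdot Y_hJ_i=-\int\epsilon_h\cdot dY_hJ_i .
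$$

The terms without derivatives match directly, and we obtain

$$
\begin{gathered}
\Omega(\mathcal D_H\epsilon,Y)=\langle\epsilon,\mathcal B_H'Y\rangle,\\
\langle\epsilon,\mathcal B\rangle:=\int\Big[\epsilon_F^I\mathcal B_{G,I}+\epsilon_{G,I}\mathcal B_F^I-\sum_i\epsilon_{h_i}\cdot\mathcal B_{h_i}J_i\Big].
\end{gathered} \tag{3.6}
$$

Now fix Dirac data $H_0$ and potentials $\phi=(A,b_i,B)$. We define $H(\phi)$ and $\Gamma$ by

$$
\dot H_t=\mathcal D_{H_t}\phi,\qquad H(\phi)=H_{t=1},\qquad \Gamma[\phi]=\frac12\int_0^1dt\ \Omega(H_t,\dot H_t). \tag{3.7}
$$

The flow is triangular. It is solved by integrating first for $F_t$, then for $h_t$, then for $G_t$. Hence $H(\phi)$ and the integrand of $\Gamma$ are polynomials in $\phi$ and $d\phi$. Moreover, $h=k+db$ up to terms containing only $A$, and $G=L+dB$ up to terms containing only $A$ and $b$.

In the cubic theory $H_t=H_0+tY_1+t^2Y_2$, where $Y_1=\mathcal D_{H_0}\phi$ and $Y_2=(0,0,\frac\kappa2A\,dA)$. This gives (2.7). It also gives $\Gamma=\frac12\Omega(H_0,H)+\frac16\Omega(Y_1,Y_2)$, which is (2.12).

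We need three facts.

*First, $H(\phi)$ solves the Bianchi identities.* By (3.7), the form $\mathcal B(H_t+dt\,\phi)$ has no $dt$-component. The first identity in (3.3) then gives $\partial_t\mathcal B_F=0$, so $\mathcal B_F=0$ for all $t$. The second identity now gives $\partial_t\mathcal B_h\doteq0$, so $\mathcal B_h\doteq0$. The third gives $\mathcal B_G=0$ in the same way.

Conversely, every solution $H'$ is locally of the form $H(\phi)$. Indeed, $F'-K$ is closed and defines $A$. Then $h_i'-h_i(A,0)$ is closed along the leaves and defines $b_i$. Finally $G'-G(A,b,0)$ is closed and defines $B$. The same argument works globally if the corresponding cohomology classes vanish.

*Second, every variation has the form*

$$
\delta H=\mathcal D_H\epsilon,\qquad \epsilon(\phi,\delta\phi)=(\delta A,\ \delta b+\dots,\ \delta B+\dots). \tag{3.8}
$$

In each component, the dots are algebraic and linear in the variations listed before it.

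To see this, regard $\phi+s\,\delta\phi$ as potentials on $M\times\mathbb R$. At $s=0$ their field strengths are obtained by the replacement $d\phi\to d\phi+ds\,\delta\phi$. They therefore equal $H+ds\,\epsilon$, with $\epsilon$ of the stated form. By the first fact they solve the Bianchi identities on $M\times\mathbb R$, and the $ds$-component of those identities is (3.8).

The map $\delta\phi\mapsto\epsilon$ is invertible, so $\epsilon$ is an arbitrary variation. In the cubic theory $\epsilon=(\delta A,\delta b_i,\delta B-\frac\kappa2A\,\delta A)$.

*Third,*

$$
\delta\Gamma=\frac12\Omega(H,\delta H). \tag{3.9}
$$

An integration by parts in $t$, with $\delta H_0=0$, gives

$$
\delta\Gamma=\tfrac12\Omega(H,\delta H)-\int_0^1dt\,\Omega(\dot H_t,\delta H_t).
$$

By (3.6), the last integrand is $\langle\phi,\mathcal B_{H_t}'\delta H_t\rangle$. It vanishes because $\mathcal B(H_t)=0$ for every $\phi$.

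### 3.2 Equations of Motion

The general action is (2.11), with $H$ and $\Gamma$ given by (3.7).

Let $\mathcal V_\pm$ be the eigenspaces of $\mathcal S$, and let $\mathcal V_v$ be the space of multiples of $v$. The pairing $\Omega$ vanishes on $\mathcal V_v$ because $v\wedge v=0$. It vanishes on each of $\mathcal V_\pm$ because it is both symmetric and antisymmetric there.

The involution $\mathcal S$ exchanges $\mathcal V_v$ with its orthogonal complement. So $\mathcal V_v\cap\mathcal V_-=0$. Also, any triple can be written as $Y+\mathcal SY'=(Y+Y')+(\mathcal SY'-Y')$ with $Y,Y'\in\mathcal V_v$. Hence the space of all field strengths is

$$
\mathcal V_v\oplus\mathcal V_- . \tag{3.10}
$$

Put $\mathcal E=\hat H^--N'(\hat H^+)$, which lies in $\mathcal V_-$. Since $\mathcal S\hat H=\hat H-2\hat H^-$, we have

$$
\delta\Big(-\frac14(\hat H,\hat H)+N\Big)=\frac12\Omega(\hat H,\delta\hat H)-\Omega(\mathcal E,\delta\hat H). \tag{3.11}
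$$

Adding the variations of the other two terms and using (3.9), we find

$$
\delta S=-\Omega(\delta H,X)+\frac12\Omega(X,\delta X)-\Omega(\mathcal E,\delta\hat H). \tag{3.12}
$$

Any product of two components of $X$ vanishes. The linearization of $\mathcal B$ along $X$ is therefore exact:

$$
\mathcal B(\hat H)=\mathcal B_H'X=-v\,\mathcal D_HR . \tag{3.13}
$$

By (3.6) and (3.8), the first term of (3.12) is $-\langle\epsilon,\mathcal B(\hat H)\rangle$.

Only $\delta a$ contributes to the second term, which equals

$$
\begin{aligned}
\frac12\Omega\big(vR,(d\delta a)R\big)&=\frac12\int(d\delta a)\,v\Big[2R_F^IR_{G,I}-\sum_iR_{h_i}\cdot R_{h_i}J_i\Big]\\
&=\int\delta a\,v\Big[dR_F^IR_{G,I}-R_F^IdR_{G,I}-\sum_iR_{h_i}\cdot dR_{h_i}J_i\Big].
\end{aligned}
$$

This is $-\langle\delta a\,R,\mathcal B(\hat H)\rangle$. To check it, insert (3.13) and (3.4). The two terms containing $\partial_IW_i$ cancel, and $R_F^IR_F^K\partial_I\partial_K\Theta=0$ because $R_F$ is odd.

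Altogether,

$$
\delta S=-\big\langle\epsilon+\delta a\,R,\ \mathcal B(\hat H)\big\rangle-\Omega(\mathcal E,\delta\hat H). \tag{3.14}
$$

Varying $R$ gives $v\mathcal E=0$, and hence $\mathcal E=0$ by (3.10). Varying $\phi$ then gives $\mathcal B(\hat H)=0$. The equation of $a$ follows from these two. This proves (i).

### Gauge Symmetries

Apart from the trivial shifts of $R$ by multiples of $v$, there are two families of gauge symmetries.

The first has $\delta a=\zeta$ arbitrary and $\epsilon=-\zeta R$. Then $\delta\hat H=-\zeta\,\mathcal D_HR+v\,\delta R$. By (3.10) we can choose $\delta R$ such that $\delta\hat H\in\mathcal V_-$, and both terms of (3.14) vanish. On shell $\mathcal D_HR\in\mathcal V_v$ by (3.13), so $\delta\hat H=0$. Thus $a$ is pure gauge.

The second family consists of

$$
\delta a=0,\qquad \delta X=-\mathcal D_H\epsilon,\qquad\text{for any }\epsilon\text{ with }\ v\,\mathcal D_H\epsilon=0 . \tag{3.15}
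$$

Here $\delta\hat H=0$, and (3.12) vanishes because $\delta H$, $X$ and $\delta X$ all lie in $\mathcal V_v$.

This family contains the ordinary gauge transformations $\mathcal D_H\epsilon=0$, all $\epsilon=vU$, and the semi-local shifts of chiral scalars. Every such $\epsilon$ may be multiplied by an arbitrary function of the time variable $a$. These are therefore gauge transformations, as discussed for PST actions in [17].

On shell, (3.13) gives $\mathcal B_{H+sX}'X=0$ for all $s$. Applying the Poincaré lemma to the three components in turn, we find locally $X=\mathcal D_{H+sX}\,\epsilon_s$. The parameter $\epsilon_s$ satisfies (3.15). Its flow from $s=0$ to $s=1$ takes $(H,X)$ to $(\hat H,0)$, so $R$ is gauged away.

Conversely, every solution of the Bianchi identities and of (2.13) is locally some $H(\phi)$. With $R=0$ it makes (3.14) vanish. This proves (ii).

### Absence of Dirac Vetos

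Let $H_0'=H(\psi)$ be other Dirac data, and let primes denote quantities built on them. Given $\phi'$, we solve

$$
\epsilon(\phi_t,\dot\phi_t)=\phi',\qquad \phi_0=\psi .
$$

By (3.8) this takes three successive integrations, and the map $\phi'\mapsto\phi_1$ is local, triangular and invertible. In the cubic theory it is the map in (2.14).

Both $H(\phi_t)$ and $H_t'$ solve $\dot H=\mathcal D_H\phi'$ with initial value $H_0'$. Hence $H(\phi_1)=H'(\phi')$. By (3.9), the difference $\Gamma[\phi_1]-\Gamma'[\phi']$ has zero variation. It therefore equals its value at $\phi'=0$, which is $\Gamma[\psi]$.

All other terms of the action depend only on $H$ and $X$, so (iii) follows. If one wishes to vary the Dirac branes independently, one uses $S'-\Gamma[\psi]$. The variable $\psi$ is then absorbed into the potentials and has no independent equation.

To make the physical branes dynamical, we pull back all sources and Dirac data by a variable diffeomorphism $\Phi$ of $M$. It plays the role of the embedding coordinates. It moves disjoint branes independently and keeps electric branes attached to their endpoints. The conditions (3.1) and $\mathcal B(H_0)=0$ are preserved. The constant $\Gamma[\psi]$ contains no metric and so does not depend on $\Phi$.

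The total action is invariant when the sources, the Dirac data, the fields and the metric are all varied by $\mathcal L_\xi$. On the field equations, the variation of $\Phi$ along $\xi$ is therefore minus the variation of the metric.

The metric occurs in $I_p$, in the worldvolume kinetic terms and in the bulk kinetic terms. The first two contribute $\int\xi_\nu\nabla_\mu T^{\mu\nu}\,\mathrm{vol}$. The bulk terms are covariant by themselves, so their contribution equals their variation under $\delta\hat F=\mathcal L_\xi\hat F$ and $\delta\hat G=\mathcal L_\xi\hat G$. By (3.11) with $\mathcal E=0$, this is

$$
\int\hat F^I\mathcal L_\xi\hat G_I=-\int\big[\iota_\xi\hat F^I\,d\hat G_I+\iota_\xi\hat G_I\,d\hat F^I\big].
$$

Using the Bianchi identities, we arrive at

$$
\int\xi_\nu\nabla_\mu T^{\mu\nu}\,\mathrm{vol}=\int\big[\iota_\xi\hat F^I\,\partial_I\Theta(\hat H)+\iota_\xi\hat G_I\,J^I\big]. \tag{3.16}
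$$

The Chern-Simons polynomial proper is the part $P_0$ of $P$ with constant coefficients. It contributes $\iota_\xi\big(P_0(\hat F)\big)$, which vanishes because $P_0(\hat F)$ is a $(D+1)$-form. Only the physical sources remain. For the cubic theory (3.16) is (2.15), which proves (iv).

### 3.3 Quadratic and Higher Terms

It remains to solve (3.1) for other Chern-Simons terms.

For the quadratic term, take $D=2p+1$ with $p$ odd, $P=\frac\kappa2F^2+FJ_e$, and no worldvolume fields. Then (3.1) is

$$
dJ_e=-\kappa J_g ,
$$

the condition of Henneaux and Teitelboim [18]. The Dirac data obey $dK=J_g$ and $dL=J_e+\kappa K$. The flow (3.7) gives

$$
F=K+dA,\qquad G=L+dB+\kappa A,\qquad \Gamma=\frac12\int(KG-FL). \tag{3.17}
$$

With these expressions, (2.11), (2.16) and (2.19) are the polynomial, PST and Bunster-Henneaux actions with sources.

For $p=1$ this solves the three-dimensional problem posed in [12]. No field on the magnetic source is needed, because the conservation law of $J_e$ does not involve $F$. One may choose $K=-J_e/\kappa$ and $L=0$, so that the electric worldline serves as the Dirac string.

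Now let $P=P_0(F)+F^IJ_{e,I}$, where $P_0$ is any polynomial of total degree $D+1$ with constant coefficients. Take disjoint magnetic branes with $J^I=\sum_iq_i^IJ_i$. The need for fields on such branes is familiar from anomaly inflow, see for example [19].

On the $i$-th brane we split

$$
q_i^K\partial_KP_0=\ell_{iI}F^I+w_i(F),
$$

where $w_i$ is at least quadratic. For each $F^I$ that occurs in $w_i$, we introduce a form $h_i^I$ of degree $n_I-1$ and a form $\tilde h_{iI}$ of complementary degree. They are paired off-diagonally by $\eta_i$. We set

$$
W_i^I=F^I-j_i^I,\qquad \tilde W_{iI}=\int_0^1dt\,(\partial_Iw_i)\big(j_i+t(F-j_i)\big)-\tilde\jmath_{iI}, \tag{3.18}
$$

where the sources $j_i$ and $\tilde\jmath_i$ are closed along the leaves.

Disjointness gives $J^I\doteq0$, so the first condition in (3.1) holds. Furthermore,

$$
\tfrac12W_i\cdot W_i=W_i^I\tilde W_{iI}=w_i(F)-w_i(j_i)-(F^I-j_i^I)\,\tilde\jmath_{iI}.
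$$

The second condition in (3.1) therefore reduces to the field-independent conservation law

$$
dJ_{e,I}=-\sum_i\big(\ell_{iI}+\tilde\jmath_{iI}\big)J_i . \tag{3.19}
$$

This is our second main result. Every abelian Chern-Simons polynomial in field strengths of even degree admits an action (2.11) with electric and magnetic branes, and this action has the properties (i)–(iv), with (3.2) and (3.16) in place of (2.2) and (2.15). Examples are $C_{IJK}A^IF^JF^K$ in five dimensions and $AF^3$ in seven.

## 4 Outlook and Conclusion

We have coupled the polynomial formulation of twisted self-duality to electric and magnetic branes in the presence of Chern-Simons terms. The resulting PST and Bunster-Henneaux actions allow branes to end on branes and need no Dirac vetos. They recover the couplings of [12] when the restrictions made there are imposed. The same construction covers nonlinear duality relations and Chern-Simons terms of any order.

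Our statements are classical and hold for every smooth brane profile. We have not shown that solutions converge as the thickness goes to zero, where the usual self-energy divergences appear. The profile (2.1) also uses a trivialization of the normal bundle, so the gravitational anomalies treated in [11] are outside our scope.

In the quantum theory the constant $\Gamma[\psi]$ in (2.14) becomes a phase. Determining when this phase is trivial for thin branes with arbitrary intersections would extend the quantization conditions of [10], whose derivation uses the vetos. A further step is to allow field strengths of both parities, as needed for the type II supergravities with D-branes and NS5-branes.
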